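# Cellular Interference Alignment with Omni-Directional Antennas: A Short Proof of the 3/4 Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ntranos, Maddah-Ali and Caire studied the uplink of a hexagonal cellular network in which neighboring base-stations share decoded messages. For $2\times2$ links, they proved that the best one-shot linear scheme yields $3/4$ degrees of freedom (DoFs) per cell, up to a vanishing boundary term. Their scheme solves an eigenvector problem in each cluster of cells. Their converse combines a general feasibility theorem with a linear programming relaxation and its dual. We give a short, self-contained proof of both halves. For achievability, we switch off every fourth column of cells. The remaining interference links form disjoint paths, so each beamformer is found from at most one linear equation. For the converse, we count in two ways the streams that are adjacent to silent cells. The column description also gives brief proofs that $1$ and $7/6$ DoFs per cell are achievable with $2\times3$ and $2\times4$ links.

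## I. Introduction

Interference between neighboring transmissions is a basic limit on the throughput of a wireless network. Interference alignment (IA) [1], [2] reduces its cost by steering several unwanted signals into a common subspace at each receiver. The largest gains require precoding over very many signaling dimensions. If precoding is confined to one time-frequency slot, the DoFs per user of a generic fully connected network tend to zero as the network grows [3]–[5].

Ntranos, Maddah-Ali and Caire showed that cellular networks escape this limitation when base-stations pass decoded messages to their neighbors. They treated sectored cells in [6] and omni-directional cells in [7]. The main result of [7] is that $3/4$ DoFs per cell are achievable and asymptotically optimal for one-shot schemes with $2\times2$ links.

The proof in [7] is the only one we know of. Its achievability part switches off a sublattice, partitions the remaining links into clusters, computes an eigenvector in each cluster, and counts lattice points according to the parity of the network size. Its converse imports the feasibility inequalities of [4], [5], rewrites them over triangles, relaxes the resulting integer program to a linear program, and bounds that program by duality. This suggests a question: *can the value $3/4$ be read directly from the geometry of the cells?*

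We show that it can, by two observations.

- With every fourth column switched off, the interference links contain no cycle. The beamformers can then be chosen one after another.
- The six neighbors of a silent cell carry at most six streams. On average, each active stream needs at least two silent neighbors. Hence there are at most three streams per silent cell, apart from boundary effects.

Several ingredients come from earlier work. The model, the decoding order and all the DoF values are those of [7]. Switching off a quarter of the cells is also the starting point there, with a different pattern. Razaviyayn, Sanjabi and Luo [8] observed that two-antenna beamformers propagate freely along a tree of links, whereas a cycle imposes an eigenvector condition. Periodic deactivation is a familiar device in locally connected networks; see [9], [10]. Our Lemma 1 is a special case of the dimension count proposed in [3] and established in [4], [5], and we prove it in full. What we add is the cycle-free column pattern and the double count that replaces the linear program.

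Section II fixes the model. Section III states and proves the achievability and converse theorems for $2\times2$ links. Section IV, which is not needed for the main result, treats $2\times3$ and $2\times4$ links.

## II. Cellular Model

Each cell contains one transmitter with $M$ antennas and one receiver with $N$ antennas. The receiver of cell $u$ observes

$$
\mathbf y_u=\mathbf H_{uu}\mathbf x_u+\sum_{v\text{ neighbor of }u}\mathbf H_{uv}\mathbf x_v+\mathbf z_u ,
$$

where $\mathbf z_u$ is Gaussian noise and each input has power at most $P$. The $N\times M$ channel matrices are constant in time. Their entries are drawn independently from continuous (atom-free) distributions. By induction on the number of variables, *a fixed nonzero polynomial in these entries is nonzero almost surely*. All results below hold almost surely.

### A. Interference Graph

Let $\omega=(-1+i\sqrt3)/2$. Two points of the lattice $\mathbb Z(\omega)=\{a+b\omega:a,b\in\mathbb Z\}$ are *neighbors* if they differ by $\pm1$, $\pm\omega$ or $\pm(1+\omega)$. For a positive integer $r$, the set of cells is

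$$
\mathcal V=\mathbb Z(\omega)\cap\mathcal B_r,\qquad 
\mathcal B_r=\{z\in\mathbb C:\ |\mathrm{Re}\,z|\le r,\ |\mathrm{Im}\,z|\le \sqrt3\,r/2\}.
$$

Thus $\mathcal V$ has $2r+1$ rows, each with $2r$ or $2r+1$ cells. The interference graph $\mathcal G(\mathcal V,\mathcal E)$ joins neighboring cells.

We say that cell $v$ lies in *column* $2\,\mathrm{Re}\,v$, which is an integer. Let $T_j$ and $R_j$ denote the sets of transmitters and receivers in column $j$.

### B. Network Interference Cancellation

A decoding order $\pi$ is a strict partial order $\prec$ on $\mathcal V$. If $v$ is a neighbor of $u$ and $v\prec u$, receiver $u$ is given the message of $v$ and subtracts its signal. Otherwise the *link* $[v,u]$ from transmitter $v$ to receiver $u$ remains. Let $\mathcal E_\pi$ be the set of remaining links. Every edge of $\mathcal G$ keeps at least one of its two links, and it keeps exactly one if its ends are comparable.

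The order $\pi^*$ decodes the rows from top to bottom, and each row from left to right. Under $\pi^*$, transmitter $v$ interferes only with the receivers $v-1$, $v+\omega$ and $v+1+\omega$. In terms of columns,

$$
\text{links from }T_j\text{ go only to }R_{j-2},\ R_{j-1}\text{ and }R_{j+1}. \tag{1}
$$

Each of these three kinds of link is a fixed translation. So *a transmitter or receiver has at most one link to any given column*.

### C. Problem Statement

A *one-shot linear scheme* assigns to each cell $v$ an integer number $d_v\ge0$ of streams, a precoder $\mathbf V_v\in\mathbb C^{M\times d_v}$ and a receive filter $\mathbf U_v\in\mathbb C^{N\times d_v}$, such that

$$
\mathbf U_u^{\rm H}\mathbf H_{uv}\mathbf V_v=\mathbf 0\qquad\text{for all }[v,u]\in\mathcal E_\pi, \tag{2}
$$

$$
\operatorname{rank}\big(\mathbf U_v^{\rm H}\mathbf H_{vv}\mathbf V_v\big)=d_v\qquad\text{for all }v\in\mathcal V. \tag{3}
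$$

These are the standard linear IA conditions, on which both halves of the result in [7] rest. They give cell $v$ an interference-free channel of rate $d_v\log P+O(1)$. We call $v$ *silent* if $d_v=0$ and *active* otherwise. The quantity of interest is

$$
d_{\mathcal G,\pi}=\frac1{|\mathcal V|}\sum_{v\in\mathcal V}d_v .
$$

Our constructions produce matrices $\mathbf U_v,\mathbf V_v$ of full column rank from the cross channels alone, with all choices made by a fixed rule. Condition (3) is then automatic. Indeed, $\mathbf H_{vv}$ is independent of $\mathbf U_v$ and $\mathbf V_v$, and the polynomial $\mathbf H\mapsto\det(\mathbf U_v^{\rm H}\mathbf H\mathbf V_v)$ is nonzero at $\mathbf H=\mathbf U_v\mathbf V_v^{\rm H}$. Only (2) will need checking.

## III. Cellular Interference Alignment: $M=2$, $N=2$

**Theorem 1 (Achievability).** *With $2\times2$ links and decoding order $\pi^*$, some one-shot linear scheme has $d_{\mathcal G,\pi^*}\ge 3/4$.*

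**Theorem 2 (Converse).** *With $2\times2$ links, every one-shot linear scheme, under every decoding order $\pi$, has*

$$
d_{\mathcal G,\pi}\le\frac34\Big(1+\frac{3}{\sqrt{|\mathcal V|}}\Big)^2=\frac34+\mathcal O\big(1/\sqrt{|\mathcal V|}\big).
$$

**Remark 1.** These are Theorems 1 and 2 of [7], with an explicit error term. In Theorem 2, the decoding order and the stream allocation may depend on the channel realization.

### A. Achievability for $M=2$, $N=2$ (Proof of Theorem 1)

Group the columns by their residue modulo $4$. One of the four classes contains at most $|\mathcal V|/4$ cells. Shift the column numbers so that this is the class of $0$; the shift does not affect (1). Make these cells silent, and give every other cell one stream. The total number of streams is at least $3|\mathcal V|/4$.

By (1), the links between active cells go

$$
\text{from }T_1\text{ to }R_{-1},R_2,\qquad 
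\text{from }T_3\text{ to }R_2,R_1,\qquad 
\text{from }T_2\text{ to }R_1,R_3,
$$

and this pattern repeats with period $4$. Hence every such link joins two consecutive terms of the sequence

$$
\ldots,\ R_{-1},\ \underbrace{T_1,\ R_2,\ T_3,\ R_1,\ T_2,\ R_3}_{\text{one period}},\ \underbrace{T_5,\ R_6,\ T_7,\ R_5,\ T_6,\ R_7}_{\text{next period}},\ \ldots \tag{4}
$$

Each active transmitter and each active receiver belongs to exactly one term, and only finitely many terms are nonempty.

Choose the beamforming vectors term by term, from left to right. A transmitter or receiver has at most one link to the preceding term. So (2) imposes at most one homogeneous linear equation on its vector in $\mathbb C^2$, and we take a nonzero solution. Each link is nulled when its second end is reached. This proves Theorem 1. ∎

### B. Converse (Proof of Theorem 2)

We first record the only two facts about beamforming that the converse needs.

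**Lemma 1.** *Almost surely, every $2\times2$ one-shot linear scheme, under every decoding order, has the following properties.*

1. *Neighboring cells $u,v$ satisfy $d_u+d_v\le2$.*
2. *If $n$ cells carry exactly one stream, at most $2n$ edges of $\mathcal G$ join two of these cells.*

*Proof.* 1) Name the cells so that $[v,u]\in\mathcal E_\pi$. Almost surely all channel matrices are invertible. By (3), $\mathbf H_{uv}\mathbf V_v$ then has rank $d_v$, and the kernel of $\mathbf U_u^{\rm H}$ has dimension $2-d_u$. By (2), that kernel contains the columns of $\mathbf H_{uv}\mathbf V_v$.

2) Each edge keeps a link. Since there are finitely many sets of cells and links, it suffices to fix $n$ cells and $m>2n$ links among them, and to show that almost surely no nonzero vectors satisfy the $m$ equations $\mathbf u_u^{\rm H}\mathbf H_{uv}\mathbf v_v=0$.

Each of the $2n$ vectors $\mathbf u_u^{\rm H},\mathbf v_v$ can be scaled to the form $(1,t)$ or $(t,1)$, with its own parameter $t$. Fix one of the finitely many choices of forms. In the equation of a link, one entry of $\mathbf H_{uv}$ now has coefficient $1$. That entry is therefore a fixed polynomial in the other three entries and two of the parameters. So whenever a solution exists, the $4m$ channel entries are the values of fixed polynomials in only $3m+2n<4m$ variables.

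Any $\ell$ polynomials in $k<\ell$ variables satisfy a nontrivial polynomial identity. (Substitution maps the polynomials of degree at most $D$ in $\ell$ variables, a space of dimension $\Theta(D^\ell)$, linearly into a space of dimension $O(D^k)$. For large $D$ this map has a nonzero kernel.) A solution thus forces the channel entries to be a zero of a fixed nonzero polynomial, an event of probability zero. ∎

Now fix a scheme. Let $\mathcal V^+$ consist of $\mathcal V$ and all its lattice neighbors, and regard every lattice point outside $\mathcal V$ as silent. Let $n_0,n_1,n_2$ be the numbers of points of $\mathcal V^+$ with $0$, $1$ and $2$ streams. We estimate in two ways the number $S$ of pairs

$$
(\text{a stream},\ \text{a silent neighbor of the cell that carries it}).
$$

*Counting by silent points.* The six neighbors of a silent point form a hexagon, which splits into three pairs of neighbors. By Lemma 1(1), each pair carries at most two streams. Hence $S\le6n_0$.

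*Counting by streams.* By Lemma 1(1), all six neighbors of a two-stream cell are silent, so each such cell contributes $12$ to $S$. The one-stream cells have $6n_1$ neighbors, counted with multiplicity. None of these carries two streams, and by Lemma 1(2) at most $2\cdot2n_1$ of them carry one. At least $2n_1$ are therefore silent. Hence $S\ge2n_1+12n_2$.

Together these give $n_1+6n_2\le3n_0$. Adding $3n_1+3n_2$ to both sides yields

$$
4\sum_{v\in\mathcal V}d_v=4n_1+8n_2\ \le\ 4n_1+9n_2\ \le\ 3(n_0+n_1+n_2)=3|\mathcal V^+|. \tag{5}
$$

Finally, $|\mathcal V|\ge(2r)^2$ and $\mathcal V^+\subseteq\mathbb Z(\omega)\cap\mathcal B_{r+1}$, so

$$
|\mathcal V^+|\le(2r+3)^2\le\big(\sqrt{|\mathcal V|}+3\big)^2 .
$$

Dividing (5) by $4|\mathcal V|$ proves Theorem 2. ∎

## IV. Networks with Asymmetric Antenna Configurations

The remaining two achievability theorems of [7] also follow from (1).

**Theorem 3.** *With $2\times3$ links and decoding order $\pi^*$, some one-shot linear scheme has $d_{\mathcal G,\pi^*}=1$.*

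**Theorem 4.** *With $2\times4$ links and decoding order $\pi^*$, some one-shot linear scheme has $d_{\mathcal G,\pi^*}\ge7/6$.*

### A. Achievability for $M=2$, $N=3$ (Proof of Theorem 3)

Give each cell one stream, and choose the vectors column by column from right to left. No link stays within a column. By (1), a transmitter in column $j$ has at most one link to a column already treated, namely $j+1$. A receiver in column $j$ has at most two, from $j+1$ and $j+2$. Each step thus asks for a nonzero solution of at most one homogeneous equation in $\mathbb C^2$, or at most two in $\mathbb C^3$. Such a solution always exists. ∎

### B. Achievability for $M=2$, $N=4$ (Proof of Theorem 4)

Some class of columns modulo $6$ contains at least $|\mathcal V|/6$ cells. Shift the numbering so that it is the class of $0$. Give these cells two streams, with $\mathbf V_v=\mathbf I_2$, and give all other cells one stream. It suffices to choose nonzero transmit vectors so that the interference at each receiver $u$ spans at most $4-d_u$ dimensions. We then take $\mathbf U_u$ orthogonal to that span.

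A receiver in column $j$ hears at most one transmitter from each of the columns $j-1$, $j+1$ and $j+2$. If $j\equiv2,3\pmod 6$, or if one of the three transmitters is absent, it hears at most $4-d_u$ streams and needs nothing more. Otherwise it hears exactly $5-d_u$ streams, and one linear dependence among them is enough.

We create the dependence by the null-space step of [7, Sec. IV-B]. Suppose one interferer has a fixed vector $\mathbf v$, and each of the other two either has two streams or has a vector not yet chosen. With $\mathbf H,\mathbf H',\mathbf H''$ the three channel matrices, the system

$$
t\,\mathbf H\mathbf v+\mathbf H'\mathbf w'+\mathbf H''\mathbf w''=\mathbf 0 \tag{6}
$$

has four equations in five unknowns, so it has a nonzero solution $(t,\mathbf w',\mathbf w'')$. A transmitter whose vector is not yet chosen takes its part $\mathbf w'$ or $\mathbf w''$ of the solution, or any nonzero vector if that part is zero. A two-stream transmitter keeps $\mathbf I_2$. In every case (6) gives a nontrivial dependence among the interference vectors.

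For $k$ in increasing order, apply this step to the four rows below, from top to bottom.

| Receivers | Already fixed | Chosen now | Two streams |
|---|---|---|---|
| $R_{6k}$ | $T_{6k-1}$ | $T_{6k+1},\ T_{6k+2}$ | none |
| $R_{6k-1}$ | $T_{6k+1}$ | $T_{6k-2}$ | $T_{6k}$ |
| $R_{6k+1}$ | $T_{6k+2}$ | $T_{6k+3}$ | $T_{6k}$ |
| $R_{6k+4}$ | $T_{6k+3}$ | $T_{6k+5}$ | $T_{6k+6}$ |

At the end of a row, any transmitter listed under "Chosen now" that still has no vector takes an arbitrary nonzero one. Each one-stream column is chosen exactly once, before it is used as fixed. Receivers in the same column have no common interferer, so the choices within a row do not conflict. The table covers every receiver column with $j\not\equiv2,3\pmod 6$, which proves Theorem 4. ∎

## V. Conclusions

We have reproved the $3/4$ theorem of [7] using only linear equations and counting. The argument needs no eigenvectors, cluster decomposition, linear program or external feasibility theorem. It also does not depend on the shape of the network: for any finite set of cells $\mathcal V\subset\mathbb Z(\omega)$, the same proofs place the optimal number of streams between $\frac34|\mathcal V|$ and $\frac34|\mathcal V^+|$.

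The original approach keeps two advantages. Its $2\times2$ beamformers depend only on the channels within one small cluster, whereas ours may depend on a path of links that crosses the network. Its linear program also gives upper bounds for general $M\times M$ links [7, App. E], which we have not considered here.
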